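# A short proof of the sharp-interface limit for traveling fronts in stratified media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni, Muratov and Novaga proved that the variational traveling waves of a forced Allen–Cahn equation in a cylinder converge, in speed and in shape, to traveling waves of forced mean curvature flow. We give a short proof. The convergence argument uses no existence or regularity theory for the limit problem. It needs one density estimate, which we obtain up to the boundary from a single energy comparison, without iteration. We also show that the uniqueness clause of the original theorem can fail for merely Hölder forcing in dimensions $n\ge3$, and we prove it in all other cases.

## 1. The theorem

### Setting

Let $n\ge2$, let $\Omega\subset\mathbb R^{n-1}$ be a bounded $C^2$ domain, and write $x=(y,z)\in\Sigma=\Omega\times\mathbb R$. Consider
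$$\varepsilon u_t=\varepsilon\Delta u+\varepsilon^{-1}f(u)+a(y,u)$$
in $\Sigma$ with Neumann boundary conditions. Put
$$W(s)=-\int_0^sf,\qquad G(y,s)=\int_0^sa(y,\cdot),\qquad g=G(\cdot,1),\qquad \phi(s)=\int_0^s\sqrt{2W},\qquad \sigma=\phi(1).$$
As in [CMN], we fix $\alpha\in(0,1]$, where $\alpha=1$ means Lipschitz, and assume:

* **(A1)** $a,a_u\in C^{0,\alpha}_{loc}(\overline\Omega\times\mathbb R)$ and $a(\cdot,0)=0$.
* **(A2)** $f\in C^{1,\alpha}_{loc}(\mathbb R)$, $f(0)=f(1)=0$, $f'(0),f'(1)<0$, $W(1)=0$, $W>0$ off $\{0,1\}$, and $\liminf_{|s|\to\infty}W(s)>0$.
* **(A3)** Some $\omega_0\subseteq\Omega$ satisfies $\int_{\omega_0}g>\sigma\operatorname{Per}(\omega_0,\Omega)$.

Write $e_\varepsilon(u)=\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon W(u)$. For $c>0$ define
$$\Phi^\varepsilon_c(u)=\int_\Sigma e^{cz}\big(e_\varepsilon(u)-G(y,u)\big),\qquad \mathcal F_c(E)=\sigma\int_\Sigma e^{cz}|D\chi_E|-\int_Ee^{cz}g,$$
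where $E\subset\Sigma$ has $\int_Ee^{cz}<\infty$. A set is *nontrivial* if it has positive measure. Translation by $te_z$ multiplies both functionals by $e^{ct}$, so a minimum, if attained, equals zero. The sharp-interface speed is
$$c^\dagger=\inf\{c>0:\ \mathcal F_c\ge0\}.$$

A set is a *local minimizer* (a minimizer under compact perturbations) if its energy in each slab $\Omega\times(-M,M)$ is finite and cannot be lowered by changing the set in a smaller slab. Part of the theorem uses a further assumption:

* **(A4)** $\int_\Omega g>0$, and, up to null sets, $\Sigma$ is the only nontrivial local minimizer of $\mathcal F_{c^\dagger}$ of the form $\omega\times\mathbb R$.

### The waves

Throughout, $\varepsilon$ is small. Fix $K$ so large that $\varepsilon^{-1}f(1+K\varepsilon)+a(y,1+K\varepsilon)\le0$. We consider $\Phi^\varepsilon_c$ on functions $u\in H^1(\Sigma,e^{cz}dx)$ with $0\le u\le1+K\varepsilon$. The waves are defined by the following result of Muratov and Novaga ([MN, Theorem 3.3], restated in [MN2, §3]), specialized to our setting.

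> Suppose that $\Phi^\varepsilon_c$ takes a negative value for some $c>0$. Then there is a unique $c_\varepsilon>0$ for which $\Phi^\varepsilon_{c_\varepsilon}$ has a nonzero minimizer $u_\varepsilon$. This minimizer is unique up to translation, belongs to $C^2(\Sigma)\cap C^1(\overline\Sigma)$, and solves
> $$\varepsilon\Delta u+\varepsilon c_\varepsilon u_z+\varepsilon^{-1}f(u)+a(y,u)=0$$
> with Neumann conditions. It decreases in $z$. It tends uniformly to $0$ as $z\to+\infty$ and to a function $v_\varepsilon(y)$ as $z\to-\infty$.

Lemma 2 verifies the hypothesis. We have $\sup u_\varepsilon>\frac12$, since otherwise the energy would be positive by (1) below. As in [CMN], we translate so that $\max_{\overline\Omega}u_\varepsilon(\cdot,0)=\frac12$.

### Statement

**Theorem.** *Assume (A1)–(A3).*

**(i)** *We have $0<c^\dagger<\infty$, and $c^\dagger$ is the only $c$ for which $\mathcal F_c$ has a nontrivial minimizer. Moreover $c_\varepsilon\to c^\dagger$ as $\varepsilon\to0$.*

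**(ii)** *Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to\chi_S$ in $L^1_{loc}(\overline\Sigma)$, where $S\subseteq\Omega\times(-\infty,0)$ is open and is a nontrivial minimizer of $\mathcal F_{c^\dagger}$. The interface $\Gamma=\overline{\partial S\cap\Sigma}$ meets $\overline\Omega\times\{0\}$. The convergence is locally uniform on $\overline\Sigma\setminus\Gamma$, with $\chi_S$ extended by continuity. For each $\theta\in(0,1)$, the sets $\{u_\varepsilon=\theta\}$ converge to $\Gamma$ locally in the Hausdorff sense.*

**(iii)** *If (A4) holds, then $S$ is the subgraph of a bounded function, and $v_\varepsilon\to1$ uniformly on $\overline\Omega$.*

**(iv)** *Assume (A4) and one of the following:*

* *(a) some minimizer of $\mathcal F_{c^\dagger}$ is the subgraph of a bounded $C^1$ function on $\Omega$;*
* *(b) $n=2$;*
* *(c) $g$ is Lipschitz.*

*Then every nontrivial minimizer of $\mathcal F_{c^\dagger}$ is a translate of $S$. In particular, the whole family $u_\varepsilon$ converges in (ii).*

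This is the main theorem of [CMN] (Theorem 5.3), with one necessary correction. That theorem asserts that, under (A4), $S$ is the unique minimizer described in [CMN, Theorem 4.11], which is the subgraph of a function in $C^1(\overline\Omega)$. Case (a) proves this whenever such a minimizer exists. Cases (b) and (c) give uniqueness without presupposing it. For all remaining $(n,\alpha)$, the unconditional claim is false:

**Proposition.** *For every $n\ge3$ and $\alpha<1$, there are data satisfying (A1)–(A4) for which $\mathcal F_{c^\dagger}$ has a continuum of nontrivial minimizers, no two of which are translates.*

### Previous work and what is new

The simplest previous proof I know is the original one in [CMN]. The result was extended to spatially modulated potentials in [CMN2]. The proof in [CMN] proceeds as follows.

1. It solves the limit problem first, through a $BV$ functional and a rearrangement, following [CN].
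2. It proves a density estimate for the limit problem and invokes regularity theory for minimal surfaces with free boundary. The regularity is used to build a recovery sequence at the speed $c^\dagger$.
3. It proves a second density estimate, for $u_\varepsilon$, by induction over integer radii, and carries it to $\partial\Sigma$ by flattening and reflection.

Density estimates for phase fields originate with Caffarelli and Córdoba [CC], who adapted De Giorgi's argument for minimal surfaces. Their proof and later ones, including [FV] and the recent [SZ], rest on discrete recursions.

The present proof is simpler in two ways.

* **Steps 1 and 2 disappear from the proof of (i)–(iii).** We test at speeds $c<c^\dagger$, where a smooth bounded set has negative energy. The existence of a sharp minimizer and its density bounds then follow from the convergence.
* **Step 3 becomes one comparison at one radius** (Lemma 3). For an exponential barrier $b_r$, the $r$-derivative of $\int(u^2-b_r^2)_+$ controls the whole energy of $b_r$ on $\{u>b_r\}$. So there is no tail term and no recursion. The boundary needs no separate treatment.

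Several ingredients are borrowed. Radial comparison comes from [CC], the use of $L^2$ mass from [CMN], and the stretching in Lemma 1 from [MN]. A related integration over radii appears in [SZ].

Beyond the definition of the waves, parts (i)–(iii) use only textbook facts about Sobolev and $BV$ functions [AFP] and the gradient estimate for the linear Neumann problem. Regularity theory for surfaces enters only in (iv)(c), and only in the interior.

## 2. Bounds on the speed

Constants $C$ are independent of $\varepsilon$. By (A1) and (A2),
$$W(s)+|G(y,s)|\le Cs^2\ \text{ and }\ C^{-1}s^2\le\phi(s)\le Cs^2\ \text{ on }[0,2],\qquad s^2\le CW(s)\ \text{ on }[0,\tfrac12].\tag{1}$$
We also use the Modica–Mortola inequality [MM],
$$|\nabla\phi(u)|\le e_\varepsilon(u).\tag{2}$$

For $w\ge0$ of finite weighted $BV$ norm, put $\mathcal F_c(w)=\sigma\int_\Sigma e^{cz}|Dw|-\int_\Sigma e^{cz}gw$. The coarea formula gives
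$$\mathcal F_c(w)=\int_0^\infty\mathcal F_c(\{w>t\}\cap\Sigma)\,dt.\tag{3}$$
If $\mathcal F_c(E)<\infty$, there are nonnegative $w_k\in C_c^\infty(\mathbb R^n)$ with
$$\int_\Sigma e^{cz}|w_k-\chi_E|\to0,\qquad \int_\Sigma e^{cz}|\nabla w_k|\to\int_\Sigma e^{cz}|D\chi_E|.\tag{4}$$
To obtain them, cut off in $z$, extend across $\partial\Sigma$ without creating variation on it [AFP, Proposition 3.21], and mollify the positive part.

**Lemma 1.** *If $\Phi_c^\varepsilon$ takes a negative value, then $c<c_\varepsilon$. If $\mathcal F_c(E)\le0$ for a nontrivial $E$, then $c\le c^\dagger$.*

*Proof.* Let $0<\lambda\le1$ and $\tilde w(y,z)=w(y,\lambda z)$. By a change of variables, the energy of $\tilde w$ at speed $\lambda c$ equals $\lambda^{-1}$ times the energy of $w$ at speed $c$, computed with $D_zw$ replaced by $\lambda D_zw$. This replacement cannot increase either energy. So in the first case $\Phi^\varepsilon_{c'}$ takes a negative value for every $c'\le c$, whereas $\Phi^\varepsilon_{c_\varepsilon}\ge0$.

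In the second case $D_z\chi_E\neq0$, because a nontrivial cylinder has infinite weighted volume. For $\lambda<1$ the replacement therefore lowers the energy strictly. Hence $\mathcal F_{c'}$ takes a negative value for every $c'<c$. ∎

In particular, $\mathcal F_c$ can have a nontrivial minimizer only if $c=c^\dagger$.

**Lemma 2.** *The waves exist for small $\varepsilon$, and*
$$0<c^\dagger\le\liminf c_\varepsilon\le\limsup c_\varepsilon<\infty.$$
*Moreover $\mathcal F_{c^\dagger}\ge0$.*

*Proof.* By (A3), for all small $c$,
$$\mathcal F_c\big(\omega_0\times(-\infty,0)\big)=\sigma|\omega_0|+\frac1c\Big(\sigma\operatorname{Per}(\omega_0,\Omega)-\int_{\omega_0}g\Big)<0.$$
So $c^\dagger>0$.

Let $0<c<c^\dagger$, so that $\mathcal F_c$ takes a negative value. By (4), (3) and Sard's theorem, there is a smooth bounded set $E=\{w_k>t\}\subset\mathbb R^n$ with $\mathcal F_c(E\cap\Sigma)<0$. By avoiding countably many $t$, we also arrange that $\mathcal H^{n-1}(\partial E\cap\partial\Sigma)=0$. Put $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus E)$.

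For $\eta>0$, let $q$ solve $q'=\sqrt{2W(q)+\eta}$, $q(0)=0$, until it reaches $1$, and let $q=1$ afterwards. Then $q(d/\varepsilon)\to\chi_E$. The energy density of $q(d/\varepsilon)$ is at most $\varepsilon^{-1}q'(d/\varepsilon)^2\chi_E$, and $\int q'^2=\int_0^1\sqrt{2W+\eta}$. Integrating in normal coordinates to $\partial E$ gives
$$\limsup_{\varepsilon\to0}\Phi_c^\varepsilon\big(q(d/\varepsilon)\big)\le\Big(\int_0^1\sqrt{2W+\eta}\Big)\int_{\partial E\cap\Sigma}e^{cz}\,d\mathcal H^{n-1}-\int_{E\cap\Sigma}e^{cz}g.$$
The right side is negative for small $\eta$. So for small $\varepsilon$ the waves exist, and $c_\varepsilon>c$ by Lemma 1.

For the upper bound, note that $e^{c_\varepsilon z}\phi(u_\varepsilon)\in W^{1,1}(\Sigma)$. Integrate by parts, then use (2), $\Phi^\varepsilon_{c_\varepsilon}(u_\varepsilon)=0$ and (1):
$$c_\varepsilon\int e^{c_\varepsilon z}\phi(u_\varepsilon)=-\int e^{c_\varepsilon z}\partial_z\phi(u_\varepsilon)\le\int e^{c_\varepsilon z}G(y,u_\varepsilon)\le C\int e^{c_\varepsilon z}\phi(u_\varepsilon).$$
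Thus $c_\varepsilon\le C$.

Finally, for nonnegative $w\in C_c^\infty(\mathbb R^n)$ the map $c\mapsto\mathcal F_c(w)$ is continuous. So (3) and the definition of $c^\dagger$ give $\mathcal F_{c^\dagger}(w)\ge0$. Now apply (4). ∎

## 3. The density estimate

The bounded function $U(x)=u_\varepsilon(\varepsilon x)$ solves $\Delta U+\varepsilon c_\varepsilon U_z=O(1)$ with Neumann conditions on $\varepsilon^{-1}\Sigma$. The boundaries of these domains are uniformly $C^2$. The local $W^{2,p}$ estimate with $p>n$ [ADN] therefore shows that
$$u_\varepsilon\text{ is }(C/\varepsilon)\text{-Lipschitz on }\overline\Sigma.\tag{5}$$

**Lemma 3.** *Let $\theta\in(0,1)$ and $L=\log(4/\theta)$. There is $\delta=\delta(\theta)\in(0,1)$, independent of $\varepsilon$, with the following property. If $u$ is either $u_\varepsilon$ or $(1-u_\varepsilon)_+$, and $u(x_0)\ge\theta$ at a point $x_0\in\overline\Sigma$, then*
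$$\int_{\Sigma\cap B(x_0,r+L\varepsilon)}u^2\ge\delta r^n\qquad\text{for }0<r\le\delta.$$

*Proof.* If $u=(1-u_\varepsilon)_+$, replace $W(s)$ by $W(1-s)$, also in the definitions of $e_\varepsilon$ and $\phi$. Then (1) and (2) still hold. Constants below may depend on $\theta$, but not on $\varepsilon,x_0,r,\delta$. Define
$$b_r(x)=\frac\theta2\exp\frac{|x-x_0|-r}{\varepsilon},\qquad m(r)=\int_\Sigma(u^2-b_r^2)_+ .$$
Since $u\le2$, the integrand vanishes outside $B(x_0,r+L\varepsilon)$. So it suffices to show that $m(r)>\delta r^n$ on $[0,\delta]$.

The function $m$ is continuous and nondecreasing. By (5), we have $u\ge\frac78\theta$ and $b_0\le\frac34\theta$ on $\Sigma\cap B(x_0,\varepsilon/C)$. Hence $m(0)\ge\varepsilon^n/C$.

Suppose that there is a first $r\in(0,\delta]$ with $m(r)=\delta r^n$. Since $m(r)\ge m(0)$,
$$\varepsilon\le C\delta^{1/n}r.\tag{6}$$
Write $b=b_r$ and $A=\{u>b\}$. For small $\delta$, (6) gives $A\subset B(x_0,2r)$, and so $|A|\le Cr^n\le C\delta r^{n-1}$.

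*The energy of the barrier.* For $s<r$ we have $m(r)-m(s)\le\delta(r^n-s^n)$. Divide by $r-s$ and let $s\uparrow r$. Since $\partial_rb_r^2=-2b_r^2/\varepsilon$, Fatou's lemma gives
$$\frac2\varepsilon\int_Ab^2\le n\delta r^{n-1}.$$
Also $e_\varepsilon(b)\le Cb^2/\varepsilon$ on $A$, by (1) and $|\nabla b|=b/\varepsilon$.

*The comparison.* Compare $u_\varepsilon$ with $\min(u_\varepsilon,b)$ in the first case, and with $\max(u_\varepsilon,1-b)$ in the second. Either competitor replaces $u$ by $b$ on $A$ and changes nothing else. The weight $e^{c_\varepsilon z}$ varies by a bounded factor on $A$, and $G$ is bounded. So minimality gives $\int_Ae_\varepsilon(u)\le C\int_Ae_\varepsilon(b)+C|A|$. Therefore
$$\int_A\Big(e_\varepsilon(u)+e_\varepsilon(b)+\frac{b^2}\varepsilon\Big)\le C\delta r^{n-1}.\tag{7}$$

*The contradiction.* By (2) and (7), the function $w=(\phi(u)-\phi(b))_+$ satisfies $\|w\|_{W^{1,1}(\Sigma)}\le C\delta r^{n-1}$. On $A'=\{u>\frac12,\ b<\frac14\}$ we have $w\ge\phi(\frac12)-\phi(\frac14)>0$. The Sobolev embedding $W^{1,1}(\Sigma)\subset L^{n/(n-1)}(\Sigma)$ thus gives
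$$|A'|\le C\delta^{n/(n-1)}r^n.$$
On $A\setminus A'$ we have $u^2\le C(W(u)+b^2)$, by (1). Using (7) and then (6), we conclude that
$$\delta r^n=m(r)\le\int_Au^2\le4|A'|+C\varepsilon\delta r^{n-1}\le C\big(\delta^{1/(n-1)}+\delta^{1/n}\big)\,\delta r^n.$$
This is impossible for small $\delta$. ∎

## 4. Proof of (i)–(iii)

### Compactness

For $z\ge0$ we have $u_\varepsilon\le\frac12$, so $|G(y,u_\varepsilon)|\le C\varepsilon\,e_\varepsilon(u_\varepsilon)$ there by (1). Since $\Phi^\varepsilon_{c_\varepsilon}(u_\varepsilon)=0$ and $c_\varepsilon\ge c^\dagger/2$,
$$(1-C\varepsilon)\int_\Sigma e^{c_\varepsilon z}e_\varepsilon(u_\varepsilon)\le\int_{\Sigma\cap\{z<0\}}e^{c_\varepsilon z}G(y,u_\varepsilon)\le C.\tag{8}$$
Thus, on each slab, $\phi(u_\varepsilon)$ is bounded in $W^{1,1}$ and $W(u_\varepsilon)\to0$ in $L^1$.

Given any sequence $\varepsilon\to0$, we can therefore pass to a subsequence with $c_\varepsilon\to c\ge c^\dagger$ and $u_\varepsilon\to\chi$ almost everywhere and in $L^1_{loc}(\overline\Sigma)$. The limit $\chi$ takes values in $\{0,1\}$ and vanishes for $z>0$. In (8), use (2) and lower semicontinuity on the left, and dominated convergence in the middle. Since $\phi(u_\varepsilon)\to\sigma\chi$, this gives
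$$\mathcal F_c(\chi)\le0.\tag{9}$$

### Uniform convergence and level sets

For $i=0,1$, let $U_i$ be the set of points of $\overline\Sigma$ near which $\chi=i$ almost everywhere. These sets are disjoint and relatively open. Put $\Gamma=\overline\Sigma\setminus(U_0\cup U_1)$.

Suppose that $x_\varepsilon\to x$ and $|u_\varepsilon(x_\varepsilon)-i|\ge\theta>0$ along a subsequence. Since $u_\varepsilon\le1+K\varepsilon$, Lemma 3 applies at $x_\varepsilon$. In the limit it gives
$$|\{\chi\ne i\}\cap B(x,r)|\ge\delta r^n\qquad\text{for }0<r\le\delta=\delta(\theta).\tag{10}$$
In particular $x\notin U_i$. Hence $u_\varepsilon\to i$ locally uniformly on $U_i$. It follows that, for $\theta\in(0,1)$, all limit points of the sets $\{u_\varepsilon=\theta\}$ lie in $\Gamma$.

Conversely, a point $x\in\Gamma$ has arbitrarily small neighborhoods $V$ with $V\cap\Sigma$ connected. Each contains a point where $u_\varepsilon\to0$ and a point where $u_\varepsilon\to1$. For small $\varepsilon$ it therefore contains a point where $u_\varepsilon=\theta$. By compactness, these two facts give local Hausdorff convergence of $\{u_\varepsilon=\theta\}$ to $\Gamma$.

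Taking $\theta=\frac12$ shows that (10) holds at every point of $\Gamma$, for both $i$, with $\delta=\delta(\frac12)$. The Lebesgue density theorem then gives $|\Gamma|=0$. So the open set $S=U_1\cap\Sigma$ satisfies $\chi_S=\chi$ almost everywhere, and it lies in $\{z<0\}$. Each connected set $V\cap\Sigma$ above meets both $U_0$ and $U_1$, and hence meets $\partial S$. Thus $\Gamma=\overline{\partial S\cap\Sigma}$.

### Identification of the limit

By the normalization, $\{u_\varepsilon=\frac12\}$ meets $\overline\Omega\times\{0\}$. So $\Gamma$ does too, and $S$ is nontrivial. Now (9) and Lemma 1 give $c\le c^\dagger$, whence $c=c^\dagger$. Since $\mathcal F_{c^\dagger}\ge0$, (9) shows that $S$ is a minimizer. The original sequence was arbitrary, so (i) and (ii) are proved.

### The state behind the front

From now on $c=c^\dagger$. As in [CN], we translate a minimizer to infinity.

**Lemma 4.** *If $E=\{z<\psi(y)\}$ minimizes $\mathcal F_c$, where $\psi:\Omega\to[-\infty,\infty)$, then $T=\{\psi>-\infty\}\times\mathbb R$ is a local minimizer.*

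*Proof.* The minimizers $E_k=E+ke_z$ increase to $T$. For $\eta\in C_c^1(\mathbb R;[0,1])$, let $\mathcal F^\eta$ denote $\mathcal F_c$ with the weight $\eta(z)e^{cz}$. Let $T'$ have finite perimeter in every slab. By (3),
$$\mathcal F_c\big(\eta\chi_{T'}+(1-\eta)\chi_{E_k}\big)\ge0=\mathcal F_c(E_k).$$
The product rule turns this into
$$\mathcal F^\eta(E_k)\le\mathcal F^\eta(T')+\sigma\int_\Sigma e^{cz}|\eta'|\,|\chi_{T'}-\chi_{E_k}|.$$
Taking $T'=\emptyset$ shows that $T$ has finite perimeter in every slab. If $T'=T$ outside a slab, choose $\eta=1$ on a larger slab. Then the last integral tends to zero, and lower semicontinuity gives $\mathcal F^\eta(T)\le\mathcal F^\eta(T')$. ∎

Since $u_\varepsilon$ decreases in $z$, the set $S$ is a subgraph $\{z<\psi\}$ with $\psi\le0$. Under (A4), Lemma 4 gives $\psi>-\infty$ almost everywhere. Hence
$$|(\Sigma\setminus S)\cap\{|z-t|<1\}|\to0\qquad\text{as }t\to-\infty.$$
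By (10), $\Gamma$ misses $\overline\Omega\times(-\infty,-M]$ for some $M$. This connected set meets $S$, so it lies in $U_1$. Thus $\psi$ is bounded and $u_\varepsilon(\cdot,-M)\to1$ uniformly. Since $u_\varepsilon(\cdot,-M)\le v_\varepsilon\le1+K\varepsilon$, part (iii) follows. ∎

## 5. Proof of (iv)

Call $N\subset\Omega$ *negligible* if it is relatively closed and $\mathcal H^{n-2}(N)=0$. Then $\Omega\setminus N$ is connected and $\mathcal H^{n-1}(N\times\mathbb R)=0$. We write $\nu_E$ for the outer normal on the reduced boundary $\partial^*E$.

### A calibration

Let $\{z<\psi\}$ be a minimizer with $\psi$ bounded; then $\psi\in BV(\Omega)$. With $\nabla\psi$ the absolutely continuous part of $D\psi$, put
$$X(y)=\frac{(-\nabla\psi,1)}{\sqrt{1+|\nabla\psi|^2}},\qquad w=\frac1{1+e^{2c(z-\psi)}}.$$
The superlevel sets of $w$ are translates of the minimizer, so $\mathcal F_c(w)=0$ by (3). Also $w$ has a positive lower bound on each slab. So $\mathcal F_c(w+t\varphi)\ge0$ for $\varphi\in C_c^\infty(\mathbb R^n)$ and small $|t|$.

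This variation changes only the absolutely continuous part of $Dw$, which is a strictly negative multiple of $X$. Differentiating at $t=0$ gives
$$\int_\Sigma e^{cz}g\varphi=-\sigma\int_\Sigma e^{cz}X\cdot\nabla\varphi.\tag{11}$$

Suppose that a unit field $X(y)$ satisfies (11) and is continuous off a negligible set $N$. Insert the functions from (4) into (11). Reshetnyak's continuity theorem [AFP, Theorem 2.39], applied on $(\Omega\setminus N)\times\mathbb R$, lets us pass to the limit. For every $E$ of finite energy we obtain
$$\mathcal F_c(E)=\sigma\int_{\partial^*E\cap\Sigma}e^{cz}(1-X\cdot\nu_E)\,d\mathcal H^{n-1}.\tag{12}$$
So the minimizers are exactly the sets of finite energy with $\nu_E=X$ almost everywhere.

It now suffices to show that **$X$ is the upward normal to the graph of some $\tilde\psi\in C^1(\Omega\setminus N)$, with $N$ negligible.** Indeed, in the coordinates $(y,t)=(y,z-\tilde\psi(y))$, the condition $\nu_E=X$ reads $D_y\chi_E=0$, $D_t\chi_E\le0$. Since $\Omega\setminus N$ is connected, every nontrivial minimizer is then of the form $\{z<\tilde\psi+t_0\}$.

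This settles case (a). In the other two cases we build $X$ from $S=\{z<\psi\}$, as (iii) allows.

### Case (b): $n=2$

Write $X=(\xi,\sqrt{1-\xi^2})$. By (11), $\xi'+c\sqrt{1-\xi^2}=g/\sigma$ in distributions. So $X$ has a continuous representative, and (12) holds.

If $\xi(y_0)=\pm1$ at some $y_0\in\Omega$, then $S\cap\{\pm(y-y_0)<0\}$ has outer normal $X$ and is a minimizer. By Lemma 4, this contradicts (A4). So $|\xi|<1$, and we take for $\tilde\psi$ a primitive of $-\xi/\sqrt{1-\xi^2}$.

### Case (c): $g$ Lipschitz and $n\ge3$

We exclude vertical tangents by a classical argument; compare [Gi, Chapter 14] and [CN].

On a small ball $B_r\Subset\Sigma$, the weight varies by a factor $1+O(r)$. Comparison with $S\setminus B_r$ gives $\operatorname{Per}(S,B_r)\le Cr^{n-1}$. Consequently
$$\operatorname{Per}(S,B_r)\le\operatorname{Per}(E,B_r)+Cr^n\qquad\text{whenever }E\triangle S\Subset B_r.$$
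Tamanini's theorem [T] states that, for a set with this property, the support of the perimeter measure is a $C^1$ hypersurface outside a relatively closed set $Z$ of dimension at most $n-8$. Here that support is $\Gamma\cap\Sigma$. Since $\Gamma$ is bounded, the projection $N$ of $Z$ to $\Omega$ is negligible.

Suppose that $\nu_S$ is horizontal at a regular point. After a rotation of $y=(y_1,y')$, we can write $S$ near that point as $\{y_1<h(y',z)\}$. The function $h$ is $C^1$, is nonincreasing in $z$, and weakly solves
$$-\sigma\operatorname{div}\frac{e^{cz}\nabla h}{\sqrt{1+|\nabla h|^2}}=e^{cz}g(h,y').$$
Its $z$-translates solve the same equation. So, for $t>0$, the quotients $d_t=(h(y',z-t)-h(y',z))/t\ge0$ solve linear equations
$$\operatorname{div}(A_t\nabla d_t)+k_td_t=0.$$
The matrices $A_t$ are uniformly elliptic and bounded. The functions $k_t$ are uniformly bounded because $g$ is Lipschitz. Harnack's inequality [GT, Theorem 8.20] gives $\sup d_t\le C\inf d_t$ on a small fixed ball. Let $t\to0$. Since $h_z$ vanishes at the center, it vanishes on the whole ball.

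Now take a vertical line over a point of $\Omega\setminus N$. Its points that lie in $\Gamma$ and have horizontal normal form a closed subset of the line. We have just shown that this subset is also open. It is bounded, so it is empty. Hence $\psi\in C^1(\Omega\setminus N)$, and we take $\tilde\psi=\psi$. This completes the proof of the Theorem. ∎

## 6. Proof of the Proposition

This section is not used in the proof of the Theorem. Graphs with Hölder mean curvature are known to admit jumps [DTW, §8], and two jumps can cause nonuniqueness [LC]. We arrange this around a circle, so that (A4) holds.

**The data.** Let $(\rho,\vartheta)$ be polar coordinates in the $(y_1,y_2)$-plane, and let
$$\Omega=\{(\rho-2)^2+y_3^2+\dots+y_{n-1}^2<1\}.$$
For $n=3$ this is an annulus. Put $p(\vartheta)=|\sin\vartheta|^{(1+\alpha)/2}$. Then $1/p$ is integrable, and both $p$ and $pp'$ are $C^{0,\alpha}$. Choose $\Lambda$ with $\ell:=\int_0^{2\pi}(\Lambda-1/p)\,d\vartheta>0$. Take any $f$ satisfying (A2), and set
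$$R=\sqrt{(1-\Lambda p)^2+\rho^2p^2},\qquad X=\frac{(1-\Lambda p)e_\vartheta+\rho p\,e_z}{R},\qquad g=\sigma\Big(\frac{\rho p}R-\frac{\rho pp'}{R^3}\Big),\qquad a(y,u)=2g(y)u.$$
Since $R>0$, (A1) holds.

The unit field $X$ is continuous and tangent to $\partial\Sigma$. Its horizontal part is $C^1$, with divergence $-\rho pp'/R^3$. Hence $\int_\Omega g=\sigma\int_\Omega\rho p/R>0$, which gives (A3). Also $\sigma\operatorname{div}(e^zX)=e^zg$. So (11), and therefore (12), hold with $c=1$.

**The minimizers.** For $0\le t\le\ell$ and $0<\vartheta<2\pi$, let
$$\psi_t(\vartheta)=\int_0^\vartheta(\Lambda-1/p)-t\,\chi_{\{\vartheta>\pi\}},\qquad S_t=\{z<\psi_t\}.$$
Where $p>0$, the upward normal to the graph is $X$. As $\vartheta$ increases, $\psi_t$ jumps down by $t$ at $\pi$ and by $\ell-t$ at $2\pi$. On these two walls the outer normal is $e_\vartheta$, which again equals $X$. By (12), every $S_t$ minimizes $\mathcal F_1$, so $c^\dagger=1$. No two of these sets are translates.

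**Verification of (A4).** By Lemma 4, $\Sigma$ is a local minimizer. Let $T=\omega\times\mathbb R$ be any local minimizer. The bounded sets $P_k=S_0\cap\{z>-k\}$ satisfy $\mathcal F_1(P_k)=O(e^{-k})$. Compare $T$ with $T\cup P_k$, and use
$$|D\chi_{T\cap P_k}|+|D\chi_{T\cup P_k}|\le|D\chi_T|+|D\chi_{P_k}|.$$
This gives $\mathcal F_1(T\cap P_k)\le\mathcal F_1(P_k)\to0$.

For large $k$, the set $T\cap P_k$ agrees with $T$ on a fixed interval of heights below $\inf\psi_0$. So (12) forces $\nu_\omega=X$ almost everywhere on $\partial^*\omega\cap\Omega$. But $X$ is horizontal only where it equals $e_\vartheta$. The field $e_\vartheta$ is divergence-free and tangent to $\partial\Omega$, so
$$\operatorname{Per}(\omega,\Omega)=\int_{\partial^*\omega\cap\Omega}e_\vartheta\cdot\nu_\omega\,d\mathcal H^{n-2}=0.$$
Thus $\omega$ is null or has full measure, and (A4) holds. ∎

By (iv)(a), no minimizer in this example is the subgraph of a bounded $C^1$ function. There is no conflict with [CN], where $g$ is assumed Lipschitz.
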